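\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\let\eps=\varepsilon
\let\rho=\varrho
\let\theta=\vartheta
\let\phi=\varphi
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Suspensions in quasirandom hypergraphs]{On Tur\'an problems for suspensions in quasirandom hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-uniform \emph{suspension} $\Sigma_kF$ of a hypergraph $F$ arises by adding the same new vertices to all of its edges. Examples are the hypergraph with three edges on four vertices, the stars, and the daisies. We study the Tur\'an density $\pi_j(\Sigma_kF)$ in $k$-uniform hypergraphs whose edges are uniformly distributed with respect to $j$-sets, for all $1\le j\le k-2$.

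We show that one threshold governs every $F$. For $j\le(1-\delta)k$ the density is at least a fixed power of the ordinary Tur\'an density, while for $j=(1-o(1))k$ it tends to zero. In particular, the daisy conjecture, which Ellis, Ivan, and Leader disproved, becomes true in such hypergraphs precisely when $j=(1-o(1))k$. For graphs $F$ of large chromatic number we determine $1-\pi_j(\Sigma_kF)$ up to an absolute constant factor for all $k$ and $j$. Its order is $(k/(k-j))^2/\chi(F)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extremal problems in uniformly dense hypergraphs}
For a $k$-uniform hypergraph (or \emph{$k$-graph}) $F$, the \emph{Tur\'an density} $\pi(F)$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free $k$-graph on $n$ vertices. Forbidden families are treated in the same way. For graphs, $\pi(F)=1-1/(\chi(F)-1)$ by the Erd\H os--Stone theorem~\cite{ErSt}. For $k\ge3$ few values are known.

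Erd\H os and S\'os~\cite{ErSo} proposed to admit only host hypergraphs whose edges are evenly spread. In a $k$-graph this can be tested against sets of vertices, sets of pairs, and so on. We use the resulting hierarchy in the form considered by Reiher, R\"odl, and Schacht~\cite{RRS-a,RRS-e}.

\begin{dfn}\label{dfn:dense}
Let $H=(V,E)$ be a $k$-graph and $1\le j\le k-2$. Consider a family $G=(G_J)$ of sets $G_J\subseteq V^J$, indexed by the $j$-subsets $J$ of $[k]$. Put
\[
\cK(G)=\{x\in V^k\colon (x_i)_{i\in J}\in G_J\text{ for all }J\}\,,
\]
and let $e_H(G)$ count the tuples $x\in\cK(G)$ with $\{x_1,\dots,x_k\}\in E$. We call $H$ \emph{$(d,\eta,j)$-dense} if
\[
e_H(G)\ge d\,|\cK(G)|-\eta|V|^k
\]
for all $G$, and \emph{$(d,\eta,j)$-quasirandom} if $\big|e_H(G)-d\,|\cK(G)|\big|\le\eta|V|^k$ for all $G$. By~$\pi_j(F)$ we denote the supremum of all $d$ such that for every $\eta>0$ there are arbitrarily large $F$-free $(d,\eta,j)$-dense $k$-graphs.
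\end{dfn}

Clearly $\pi_j(F)\le\pi(F)$. All our constructions are quasirandom and all our upper bounds use only denseness, so the results hold for both variants. Throughout we write
\[
s=k-j-1\,.
\]
This is the largest number of vertices that a subset of an edge can omit while still having more than $j$ elements.

The case $k=3$, $j=1$ has received most of the attention. Glebov, Kr\'al', and Volec~\cite{GKV} and Reiher, R\"odl, and Schacht~\cite{RRS-a} proved $\pi_1(K_4^{(3)-})=1/4$, where $K_4^{(3)-}$ has three edges on four vertices. Recently Kielak et al.~\cite{KKL} and Buci\'c~\cite{Bu} proved $\pi_1(K_4^{(3)})=1/2$, and Lin and Zhou~\cite{LZ2} determined $\pi_1(K_t^{(3)})$ for large $t$. For higher uniformities see~\cite{LSWZ}, which treats $j=k-2$, and~\cite{LiLiu}, which studies the sets of attainable densities.

\subsection{Suspensions}
Let $F$ be an $r$-graph with $r\ge2$ and at least one edge, and let $k\ge r$. Its \emph{suspension} $\Sigma_kF$ is the $k$-graph with edges $R\cup f$ for $f\in E(F)$, where $R$ is a set of $k-r$ new vertices. We call $R$ the \emph{stem} and the vertices of $F$ the \emph{petals}. Passing to the link of a vertex of maximum degree shows that $\pi(\Sigma_kF)$ is non-increasing in~$k$.

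We have $K_4^{(3)-}=\Sigma_3K_3$, and both extensions proposed in~\cite{RRS-a} concern suspensions. The first asks about the \emph{stars} $\Sigma_3K_t$. A construction from~\cite{RRS-a} gives
\[
\pi_1(\Sigma_3K_t)\ge\frac{t^2-5t+7}{(t-1)^2}\,.
\]
Equality was proved by Lamaison and Wu~\cite{LW} for $t\ge48$ and by Lin and Zhou~\cite{LZ1} for $t\ge9$.

The second extension, which goes back to~\cite{GKV}, asks about $\Sigma_kK_3$, the $k$-graph with three edges on $k+1$ vertices. Random orientations give the lower bound $2^{1-k}$, and $\pi_{k-2}(\Sigma_kK_3)=2^{1-k}$ was proved in~\cite{RRS-e}. For smaller $j$ this value can be exceeded. As observed in~\cite{RRS-a}, a construction of Leader and Tan~\cite{LT} yields $\pi_1(\Sigma_4K_3)\ge1/4$.

The suspensions $\Sigma_kK_t^{(r)}$ of complete hypergraphs are known as \emph{daisies}. Bollob\'as, Leader, and Malvenuto~\cite{BLM}, and independently Bukh, conjectured that their Tur\'an densities tend to $0$ as $k\to\infty$. Ellis, Ivan, and Leader~\cite{EIL} disproved this for all $t\ge r+2$.

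\begin{exmp}[\cite{EIL}]\label{ex:EIL}
Let $q$ be a prime. Assign the vectors of $\mathbb F_q^k$ evenly to a large vertex set, and take those $k$-sets as edges which receive a basis. The link of a $(k-2)$-set is either empty or $(q+1)$-partite, because a plane contains $q+1$ lines through the origin. The edge density tends to
\[
\prod_{i=1}^k(1-q^{-i})\ge\max\Big\{\frac14\,,\ 1-\frac1{q-1}\Big\}\,.
\]
In particular $\pi(\Sigma_kK_4)\ge1/4$ for all $k$.
\end{exmp}

These hypergraphs are far from being uniformly dense, as they have independent sets of linear size.

\subsection{Suspensions in quasirandom hypergraphs}
One may ask how much quasirandomness is needed to destroy such examples. Our first result answers this for all hypergraphs~$F$ at once.

\begin{thm}\label{thm:main}
Let $F$ be an $r$-graph on $v$ vertices, let $k\ge r$ and $1\le j\le k-2$. Then
\[
\pi_j(\Sigma_kF)\le\pi(F)^{\lfloor k/r\rfloor/s}\,.
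\]
If $s\ge4v$, then moreover
\[
\pi_j(\Sigma_kF)\ge\pi(\Sigma_{k-j}F)^{C}\,,\qquad\text{where}\quad C=(4vk/s)^{2v}\,.
\]
\end{thm}

Since $\pi(F)<1$, the density tends to $0$ whenever $j/k\to1$. If instead $j\le(1-\delta)k$ and $k$ is large, then
\[
\pi(\Sigma_kF)^{C(F,\delta)}\le\pi_j(\Sigma_kF)\le\pi(\Sigma_kF)\,.
\]
Every daisy with $t\ge r+2$ contains $\Sigma_kK_4$. Together with Example~\ref{ex:EIL} this locates the point at which the daisy conjecture becomes true.

\begin{cor}\label{cor:daisy}
Let $r\ge2$, $t\ge r+2$, and $1\le j=j(k)\le k-2$. Then $\pi_j(\Sigma_kK_t^{(r)})$ tends to $0$ as $k\to\infty$ if and only if $j/k$ tends to $1$. \qed
\end{cor}

For suspensions of graphs with large chromatic number we find the exact order of the dependence on $k$ and $j$.

\begin{thm}\label{thm:stars}
For all $k\ge3$, $1\le j\le k-2$, and $\eps>0$ there is an integer $t_0$ such that every graph $F$ with $\chi(F)=t\ge t_0$ satisfies
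\[
\frac{k(k-1)}{2s(s+1)}-\eps\le t\,\big(1-\pi_j(\Sigma_kF)\big)\le\Big\lceil\frac{k-1}{s}\Big\rceil^2+\eps\,.
\]
\end{thm}

Up to $\eps$, both bounds lie between $\frac16(k/s)^2$ and $4(k/s)^2$. Their ratio approaches $2$ when $s$ and $k/s$ are large. For comparison, Example~\ref{ex:EIL} shows that the ordinary Tur\'an density is $1-(1+o(1))/t$ for every $k$.

Finally, in the original setting $j=1$ of Erd\H os and S\'os only a constant factor is lost for stars.

\begin{thm}\label{thm:weak}
For all $k\ge3$ and $t\ge3$ we have
\[
\tfrac4{27}\,\pi(\Sigma_{k-1}K_t)\le\pi_1(\Sigma_kK_t)\le\pi(\Sigma_kK_t)\,.
\]
\end{thm}

Sidorenko~\cite{Si} proved $\pi(\Sigma_kK_3)\ge k^{-2}$. Hence $\pi_1(\Sigma_kK_3)\ge4/(27k^2)$, which is exponentially larger than $2^{1-k}$.

These results do not settle the best known remaining problem from~\cite{RRS-a}, which is to determine $\pi_1(K_t^{(3)})$ for small $t\ge5$. They also give nothing new for $3$-uniform stars.

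\subsection*{Organisation}
Section~\ref{sec:constr} contains all lower bounds on $\pi_j$. In Section~\ref{sec:limits} we pass to a limit object and recall Finner's inequality. The upper bounds are proved in Section~\ref{sec:upper}, and Section~\ref{sec:conc} collects some open problems.

\section{Constructions}\label{sec:constr}

The following standard observation supplies quasirandom hypergraphs.

\begin{lemma}\label{lem:labels}
Assign independent random labels to the sets $A\subseteq[n]$ with $j<|A|\le k$. Let $H$ be a random $k$-graph on $[n]$ in which the presence of each $k$-set is determined by the labels of its subsets and has probability $d+o(1)$, uniformly as $n\to\infty$. Then for every $\eta>0$ the hypergraph $H$ is $(d,\eta,j)$-quasirandom with probability $1-o(1)$.
\end{lemma}

\begin{proof}
For a fixed family $G$ we have $\EE\,e_H(G)=d\,|\cK(G)|+o(n^k)$. Changing the label of an $i$-set alters $e_H(G)$ by at most $k!\,n^{k-i}$. The squares of these bounds sum to $O(n^{2k-j-1})$. By the bounded differences inequality, a deviation of $\eta n^k/2$ has probability $\exp(-\Omega(n^{j+1}))$. There are only $\exp(O(n^j))$ families $G$.
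\end{proof}

R\"odl~\cite{Ro} obtained uniformly dense $3$-graphs by planting a Tur\'an graph in the link of the first vertex of each triple. We develop this idea by planting extremal hypergraphs in the links of several $j$-subsets of each $k$-set, selected by their positions.

For a set of integers $e=\{x_1<\dots<x_k\}$ and $W\subseteq[k]$ we write $e_W=\{x_i\colon i\in W\}$. Let $\cW$ be a family of $(k-j)$-subsets of $[k]$. A copy of $\Sigma_kF$ on a set of integers is \emph{$\cW$-aligned} if its stem contains a $j$-set $B$ with the following property: for every edge $e$ of the copy there is some $W\in\cW$ with $e\setminus B=e_W$.

\begin{lemma}\label{lem:windows}
Let $\cF$ be a family of $r$-graphs, let $w=k-j\ge r$, and let $\cW$ be a family of $w$-subsets of $[k]$. Put
\[
d=\pi\big(\{\Sigma_wF\colon F\in\cF\}\big)^{|\cW|}\,.
\]
For every $\eta>0$ and all large $n$ there is a $(d,\eta,j)$-quasirandom $k$-graph on $[n]$ without any $\cW$-aligned copy of $\Sigma_kF$ for $F\in\cF$.
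\end{lemma}

\begin{proof}
Set $N=n^{2k}$. Let $M$ be a $w$-graph on $[N]$ with as many edges as possible that contains no $\Sigma_wF$ with $F\in\cF$. For every $j$-set $B\subseteq[n]$ and every $x\in[n]\setminus B$ choose $\lambda(B,x)\in[N]$ uniformly and independently. We regard $\lambda(B,x)$ as a part of the label of the $(j+1)$-set $B\cup\{x\}$. Declare a $k$-set $e$ to be an edge of $H$ if
\[
\{\lambda(e\setminus e_W,x)\colon x\in e_W\}\in E(M)\qquad\text{for every }W\in\cW\,.
\]
Different sets $W$ involve different random variables. So $e$ is an edge with probability $(w!\,e(M)/N^w)^{|\cW|}=d+o(1)$, and Lemma~\ref{lem:labels} applies.

With probability $1-o(1)$ all values of $\lambda$ are distinct. Suppose that this happens and that $B$ witnesses a $\cW$-aligned copy of $\Sigma_kF$. Then $\lambda(B,\cdot)$ maps the remaining vertices of the copy to a copy of $\Sigma_wF$ in $M$, which is impossible for $F\in\cF$.
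\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:windows} it suffices to find a family $\cW$ of size at most $C$ for which every copy of $\Sigma_kF$ is $\cW$-aligned. Put
\[
u=\Big\lfloor\frac{k-j-r}{v}\Big\rfloor\qquad\text{and}\qquad\ell=\Big\lceil\frac{k-r}{u}\Big\rceil\,.
\]
From $r\le v$ and $s\ge4v$ we get $u\ge s/(2v)$ and $\ell+1\le4vk/s$. Fix a partition of $[k-r]$ into nonempty intervals $I_1<\dots<I_\ell$ of length at most $u$.

Consider a copy of $\Sigma_kF$ with stem $R=\{y_1<\dots<y_{k-r}\}$. Call $I_b$ \emph{clean} if no petal lies between $y_{\min I_b}$ and $y_{\max I_b}$. At most $v$ intervals fail to be clean, so the clean ones contain at least $k-r-vu\ge j$ indices. Let $B$ consist of the vertices $y_i$ corresponding to the first $j$ of these indices. This set of indices is determined by the collection of clean intervals, for which there are at most $(\ell+1)^v$ possibilities.

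For a petal $z$ let $\gamma(z)\in\{0,\dots,\ell\}$ be the number of intervals $I_b$ with $y_{\max I_b}<z$. If $I_b$ is clean and $i\in I_b$, then $z<y_i$ holds if and only if $\gamma(z)<b$. Hence in an edge $R\cup f$ of the copy the vertex $y_i$ has position
\[
i+|\{z\in f\colon\gamma(z)<b\}|\,.
\]
Thus the positions of $B$ in this edge are determined by the clean intervals and the $r$ values of~$\gamma$ on $f$. Over all copies and all their edges, at most $(\ell+1)^{v+r}\le C$ sets of positions occur. Their complements in $[k]$ form the required family $\cW$.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:stars}]
Put $m=\lceil(k-1)/s\rceil$. Choose a set $P\subseteq\{0,\dots,j\}$ of size $m$ such that the intervals $[p,p+s-1]$ with $p\in P$ cover $\{0,\dots,k-2\}$, and let
\[
\cW=\big\{\{p+1,\dots,p+s+1\}\colon p\in P\big\}\,.
\]
Let $q$ be the largest prime with $q+2\le t/m$, so that $q=(1-o(1))t/m$ as $t\to\infty$. We apply Lemma~\ref{lem:windows} to the family of all graphs with chromatic number at least $q+2$. By Example~\ref{ex:EIL} the resulting hypergraph $H$ has density
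\[
d\ge\Big(1-\frac1{q-1}\Big)^m=1-\frac{m^2+o(1)}t\,.
\]

Suppose that $H$ contains $\Sigma_kF$. For a petal $z$ let $g(z)\in\{0,\dots,k-2\}$ be the number of stem vertices preceding it. For some $p\in P$, the petals with $g(z)\in[p,p+s-1]$ induce a subgraph $F'\subseteq F$ with $\chi(F')\ge t/m\ge q+2$. Let $B$ consist of the first $p$ and the last $j-p$ vertices of the stem. In every edge $e$ of the copy of $\Sigma_kF'$, the set $e\setminus B$ occupies the positions $p+1,\dots,p+s+1$. So this copy is $\cW$-aligned, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Only the first inequality needs a proof. Perform the construction of Lemma~\ref{lem:windows} with $j=1$, $\cF=\{K_t\}$, and $\cW=\{\{2,\dots,k\}\}$. In addition, colour the pairs of $[n]$ independently, red with probability $2/3$ and blue otherwise. Keep an edge $\{x_1<\dots<x_k\}$ only if $x_1x_2$ and $x_1x_3$ are red and $x_2x_3$ is blue. By Lemma~\ref{lem:labels} the result is quasirandom with density $\frac4{27}\pi(\Sigma_{k-1}K_t)$.

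Suppose that it contains $\Sigma_kK_t$. The smallest vertex of this copy is a petal, since otherwise the copy would be $\cW$-aligned. This petal, two further petals, and the stem form a set $S=\{y_0<\dots<y_k\}$. The three edges of the copy inside $S$ are $S\setminus\{y_0\}$, $S\setminus\{y_b\}$, and $S\setminus\{y_c\}$ for some $0<b<c$.

The first of them forces $y_1y_2$ and $y_1y_3$ to be red. The last one forces $y_1y_2$ to be blue if $c\ge3$, and $y_1y_3$ to be blue if $c=2$. This is a contradiction.
\end{proof}

\section{Hypergraph limits}\label{sec:limits}

Let $\Omega$ be the cube of all points $x=(x_A)$ with coordinates in $[0,1]$, indexed by the nonempty sets $A\subseteq[k]$. We equip it with Lebesgue measure $\PP$. A function on $\Omega$ is \emph{symmetric} if it is invariant under the natural action of the permutations of $[k]$. We write $\cL$ for the $\sigma$-algebra generated by the coordinates $x_A$ with $|A|\le j$.

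Suppose that independent uniform variables $\xi_A\in[0,1]$ are attached to the nonempty subsets of some finite set. For a $k$-subset $e$ we put $\xi^e=(\xi_A)_{A\subseteq e}$. If $h$ is symmetric, then $h(\xi^e)$ is well defined. We use the correspondence principle of Elek and Szegedy~\cite{ES} in the following form.

\begin{thm}[Elek and Szegedy]\label{thm:ES}
Let $(H_n)$ be a sequence of $k$-graphs whose orders tend to infinity. Let $X$ be the ultraproduct of their vertex sets along a nonprincipal ultrafilter, and let $\mathbf H\subseteq X^k$ be the ultraproduct of their sets of ordered edges. Equip $X^k$ with Loeb measure. Then there are a symmetric measurable function $h\colon\Omega\to\{0,1\}$ and a measure preserving map $\phi=(\phi_A)\colon X^k\to\Omega$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item each $\phi_A$ is a Loeb measurable function of the coordinates in $A$,
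\item $h\circ\phi$ is almost everywhere the indicator function of $\mathbf H$, and
\item for every $k$-graph $Q$, the ultralimit of the homomorphism densities of $Q$ in $H_n$ equals $\EE\prod_{e\in E(Q)}h(\xi^e)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:limit}
If $d<\pi_j(Q)$, then there is a symmetric measurable $h\colon\Omega\to\{0,1\}$ such that almost surely
\[
\prod_{e\in E(Q)}h(\xi^e)=0\qquad\text{and}\qquad\EE(h\mid\cL)\ge d\,.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:ES} to $Q$-free $(d,1/n,j)$-dense hypergraphs $H_n$ of growing order. The first assertion follows from~(iii).

For the second one consider a box $Z=\{x\colon x_A\in I_A\text{ for }|A|\le j\}$, where the $I_A$ are intervals. Let $J\subseteq[k]$ be a $j$-set. By~(i), the event that $\phi_A\in I_A$ for all nonempty $A\subseteq J$ agrees, up to a null set, with an ultraproduct of sets $G_{J,n}\subseteq V(H_n)^J$. Definition~\ref{dfn:dense} and~(ii) now give $\int_Zh\ge d\,\PP(Z)$. This extends to finite disjoint unions of boxes, and hence to all $Z\in\cL$.
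\end{proof}

For the rest of this section let $F$ be an $r$-graph, and let $h$ be given by Corollary~\ref{cor:limit} for $Q=\Sigma_kF$. For an $r$-set $W\subseteq[k]$ let $h_W$ arise from $h$ by integrating out all coordinates $x_A$ with $A\supseteq W$, and put
\[
B_W=\{x\in\Omega\colon h_W(x)=0\}\,.
\]
The event $B_W$ depends on $x_A$ only if $A$ omits an element of $W$. Moreover, $h$ vanishes almost everywhere on $B_W$, so
\begin{equation}\label{eq:low}
\PP(B_W\mid\cL)\le1-d\,.
\end{equation}
By symmetry the expression $h_f(\xi^e)$ makes sense for every $k$-set $e$ and every $r$-set $f\subseteq e$.

\begin{lemma}\label{lem:link}
Let $R$ and $Z$ be disjoint finite sets with $|R|=k-r$. The random $r$-graph on $Z$ consisting of all $f$ with $h_f(\xi^{R\cup f})>0$ is almost surely $F$-free. Consequently $\PP(B_W)\ge1-\pi(F)$.
\end{lemma}

\begin{proof}
Fix a copy of $F$ with vertices in $Z$. In the product $\prod_{f\in E(F)}h(\xi^{R\cup f})$, a variable $\xi_A$ with $f\subseteq A\subseteq R\cup f$ occurs only in the factor belonging to $f$. Integrating out all these variables gives
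\[
\EE\prod_{f\in E(F)}h_f(\xi^{R\cup f})=\EE\prod_{f\in E(F)}h(\xi^{R\cup f})=0\,.
\]
This proves the first claim. The expected density of the random $r$-graph is $1-\PP(B_W)$, and the second claim follows by letting $|Z|\to\infty$.
\end{proof}

Our last tool is a special case of Finner's generalisation of H\"older's inequality~\cite{Fi}.

\begin{thm}[Finner]\label{thm:Finner}
Let $E_1,\dots,E_m$ be events in a product probability space, and suppose that for each coordinate at most $s$ of them depend on it. Then
\[
\PP(E_1\cap\dots\cap E_m)\le\prod_{i=1}^m\PP(E_i)^{1/s}\,.
\]
\end{thm}

It applies for the following reason. After conditioning on $\cL$, each remaining coordinate~$x_A$ satisfies $|[k]\setminus A|\le s$. So among events $B_W$ belonging to pairwise disjoint sets $W$, at most $s$ depend on any such coordinate.

\section{Upper bounds}\label{sec:upper}

\subsection{Arbitrary suspensions}
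\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $0<d<\pi_j(\Sigma_kF)$, and take $h$ as above. Choose $m=\lfloor k/r\rfloor$ disjoint $r$-sets $W_1,\dots,W_m\subseteq[k]$ and put $p_i=1-\PP(B_{W_i}\mid\cL)$. Up to a null set, $h=1$ can hold only outside all the events $B_{W_i}$. Thus Theorem~\ref{thm:Finner} gives almost surely
\[
d\le\EE(h\mid\cL)\le\prod_{i=1}^mp_i^{1/s}\le\Big(\frac1m\sum_{i=1}^mp_i\Big)^{m/s}\,.
\]
Raising this to the power $s/m$, taking expectations, and using Lemma~\ref{lem:link}, we obtain $d^{s/m}\le\pi(F)$.
\end{proof}

\subsection{Graphs of large chromatic number}
It remains to prove the first inequality in Theorem~\ref{thm:stars}. Fix $k$ and $j$, and let $F$ be a graph with $\chi(F)=t$. Asymptotic notation refers to $t\to\infty$ and is uniform in $F$. Apply Corollary~\ref{cor:limit} with $d=\pi_j(\Sigma_kF)-t^{-2}$, and put $\rho=1-d$. By the construction in Section~\ref{sec:constr} we have $\rho=O(1/t)$.

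Each of the $\binom k2$ events $B_W$ has probability at least $1/(t-1)$, and all of them lie essentially in $\{h=0\}$. We would like to say that a typical point of $\{h=0\}$ belongs to only $O(s^2)$ of them. This becomes true after a cleaning step.

For $a\in[k]$ let $\cG_a$ be the $\sigma$-algebra generated by $\cL$ and all coordinates $x_A$ with $a\notin A$. Put $\theta=t^{-1/3}$. For every pair $W=\{a,b\}$ define
\[
B^\circ_W=B_W\cap\{\PP(B_W\mid\cG_a)\le\theta\}\cap\{\PP(B_W\mid\cG_b)\le\theta\}\,.
\]

\begin{lemma}\label{lem:clean}
We have $\PP(B_W^\circ)\ge(1-o(1))/t$ for every pair $W$.
\end{lemma}

\begin{proof}
We group the coordinates on which $B_W$ depends.
\begin{itemize}
\item The vector $y$ collects those with $A\cap W=\varnothing$.
\item The vectors $u$ and $z$ collect those with $A\cap W=\{a\}$, where $|A|\le j$ for $u$ and $|A|>j$ for $z$.
\item The vectors $u'$ and $z'$ are defined in the same way for $b$.
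\end{itemize}
The transposition of $a$ and $b$ identifies the ranges of $(u,z)$ and $(u',z')$. Let $N(y;u,z;u',z')$ be the indicator function of $B_W$. It is invariant under exchanging $(u,z)$ with $(u',z')$. For fixed $y$ we view $N$ as the non-adjacency relation of a graph on the points $(u,z)$.

By Lemma~\ref{lem:link}, for almost every $y$, any finite number of independent uniform points almost surely span an $F$-free graph. The same is then true for points drawn from any absolutely continuous distribution. By the Erd\H os--Stone theorem,
\begin{equation}\label{eq:ErSt}
\parbox{0.8\textwidth}{two independent points from any absolutely continuous distribution are non-adjacent with probability at least $1/(t-1)$.}
\end{equation}

Set $\beta(y,u,z,u')=\int N\,dz'$. Then $\PP(B_W\mid\cG_b)=\beta(y,u,z,u')$ and $\PP(B_W\mid\cG_a)=\beta(y,u',z',u)$. Partition the range of $u$ into dyadic cubes of side $2^{-n}$, which we call \emph{cells}. Let $\beta_n$ be obtained by averaging $\beta$ in its last argument over the cells, and put
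\[
B^n=B_W\cap\{\beta_n(y,u,z,u')\le\theta\}\cap\{\beta_n(y,u',z',u)\le\theta\}\,.
\]
Since $\beta_n\to\beta$ almost everywhere, we have $\PP(B_W^\circ)\ge\limsup_n\PP(B^n)$. So it suffices to bound $\PP(B^n)$ from below, independently of $n$.

Put $K=\lceil t^{1/3}\rceil$. Choose $y$ and cells $c_1,\dots,c_K$ uniformly and independently. A \emph{sample} is a triple $(i,u,z)$, where $i$ is uniform in $[K]$, the point $u$ is uniform in $c_i$, and $z$ is uniform. Call it \emph{light} if $\beta_n(y,u,z,c_{i'})\le\theta$ for all $i'\ne i$. Let $\lambda$ be the probability that a sample is light, given $y$ and the cells. For $i'\ne i$ the expectation of $\beta_n(y,u,z,c_{i'})$ is $\PP(B_W)\le\rho$. So Markov's inequality gives $\EE\lambda\ge1-K\rho/\theta$.

Draw two samples $(i,u,z)$ and $(i',u',z')$, independently given $y$ and the cells. Let $T$ be the event that both are light and that they are non-adjacent. Applying~\eqref{eq:ErSt} to the distribution of a light sample, we get for large $t$
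\[
\PP(T)\ge\frac{\EE\lambda^2}{t-1}\ge\frac{(1-K\rho/\theta)^2}{t-1}\,.
\]

Given $i\ne i'$, the tuple $(y,u,z,u',z')$ is uniformly distributed and $T$ implies $B^n$. Given $i=i'$, which has probability $1/K$, its distribution is the uniform one conditioned on $u$ and $u'$ lying in the same cell. This condition belongs to $\cL$, so by~\eqref{eq:low} the samples are then non-adjacent with probability at most $\rho$. Altogether
\[
\PP(B^n)\ge\frac{(1-K\rho/\theta)^2}{t-1}-\frac\rho K\,.
\]
As $K\rho/\theta=O(t^{-1/3})$ and $\rho/K=O(t^{-4/3})$, the lemma follows.
\end{proof}

For $x\in\Omega$ let $D(x)$ be the graph on $[k]$ whose edges are the pairs $W$ with $x\in B_W^\circ$.

\begin{lemma}\label{lem:few}
The probability that $D(x)$ has more than $s(s+1)$ edges is $o(1/t)$.
\end{lemma}

\begin{proof}
By Vizing's theorem, a graph with more than $s(s+1)$ edges contains a matching or a star with $s+1$ edges. The number of such subgraphs on $[k]$ does not depend on $t$, so we may treat them one at a time.

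If $W_0,\dots,W_s$ are disjoint pairs, then we condition on $\cL$. Theorem~\ref{thm:Finner} and~\eqref{eq:low} give
\[
\PP(B_{W_0}\cap\dots\cap B_{W_s})\le\rho^{1+1/s}=o(1/t)\,.
\]

Now let $W_i=\{a,b_i\}$ for $i=0,\dots,s$, with distinct $b_0,\dots,b_s$. We condition on $\cG_a$. Each remaining coordinate $x_A$ satisfies $a\in A$ and $|A|>j$. The event $B_{W_i}$ depends on it only if $b_i\notin A$, and this holds for at most $s$ indices $i$. Write $\alpha_i=\PP(B_{W_i}\mid\cG_a)$. The event $B^\circ_{W_0}$ requires $\alpha_0\le\theta$, which is a $\cG_a$-measurable condition. So Theorem~\ref{thm:Finner} and the inequality of arithmetic and geometric means yield
\[
\PP(B^\circ_{W_0}\cap\dots\cap B^\circ_{W_s})\le\theta^{1/s}\,\EE\prod_{i=1}^s\alpha_i^{1/s}\le\theta^{1/s}\rho=o(1/t)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:stars}]
Up to a null set, $D(x)$ has edges only if $h(x)=0$, and this event has probability at most $\rho$. Lemmas~\ref{lem:clean} and~\ref{lem:few} therefore give
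\[
\binom k2\frac{1-o(1)}t\le\sum_W\PP(B_W^\circ)=\EE\,e(D)\le s(s+1)\rho+o(1/t)\,.
\]
Since $\rho=1-\pi_j(\Sigma_kF)+t^{-2}$, this completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The rate of decay}
For a fixed daisy with $t\ge r+2$ and large $s$, Theorem~\ref{thm:main} places $\log(1/\pi_j(\Sigma_kK_t^{(r)}))$ between a linear function and a polynomial in $k/s$. Theorem~\ref{thm:stars} suggests that for $\Sigma_kK_4$ the correct order is $(k/s)^2$ when $k/s$ is small compared with $\log s$. Our argument does not show this, because Lemma~\ref{lem:few} needs $t$ to be large in terms of $k$.

\subsection{The leading constant}
It remains open whether $t\,(1-\pi_j(\Sigma_kK_t))$ converges as $t\to\infty$ for general $k$ and $j$, and what the limit is. For $k=3$ it equals $3$ by~\cite{LW}, whereas Theorem~\ref{thm:stars} gives the interval $[3/2,4]$. So neither of our bounds is sharp in general.

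\subsection{Weak quasirandomness}
By Theorem~\ref{thm:weak}, the order of magnitude of $\pi_1(\Sigma_kK_3)$ is that of the ordinary Tur\'an density. For $k=4$ both are equal to $1/4$, by~\cite{LT,RRS-a} and the bound $\pi(\Sigma_kK_3)\le1/k$ (see~\cite{Si}). We do not know whether their ratio tends to $1$ as $k\to\infty$.

\end{document}
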